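\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tran}{^{\mathsf{T}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wn}[1]{[\![#1]\!]}
\newcommand{\pw}{\xrightarrow{\mathrm{PW}_2}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Err}{Err}

\title{Sharp Universality of Approximate Message Passing with\\ Semi-Random and Deterministic Matrices}
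\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Approximate Message Passing (AMP) algorithms are described in high dimensions by a Gaussian recursion called state evolution. Dudeja, Lu and Sen proved state evolution for memory-free AMP driven by $S\Psi S$, where $S$ is a diagonal matrix of random signs and $\Psi$ is deterministic with entries of size $N^{-1/2+o(1)}$. The later extensions of their theorem keep this flatness hypothesis. We replace it by an exact criterion. For symmetric $\Psi$ of bounded norm, state evolution with parameter $\sigma_\psi^2$ holds if and only if the fourth powers of the entries of $\Psi$ and of $\Psi\Psi\tran-\sigma_\psi^2I$ sum to $o(N)$. Sufficiency does not require symmetry, and for centered non-linearities it does not require the random signs. It comes with a finite-sample bound that allows order $\log N/\log\log N$ iterations under any polynomial rate of delocalization. As an application, we determine exactly which randomly signed symmetric matrices of bounded norm behave like rotationally invariant ones for all Lipschitz first-order methods. The proof uses Gaussian functional inequalities in place of the moment method.
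\end{abstract}

\tableofcontents

\section{Introduction}

Approximate Message Passing (AMP) is a family of iterative methods that alternate matrix--vector products with entry-wise non-linear maps. It arose in the study of mean-field spin glasses \cite{Bol14} and of compressed sensing \cite{DMM09}. Given a matrix $M\in\R^{N\times N}$ and side information $a$, these methods are special cases of the first-order iteration
\begin{equation}\label{eq:gfom}
x^{(t)}=M\,p_t(x^{(1)},\dots,x^{(t-1)};a)+q_t(x^{(1)},\dots,x^{(t-1)};a).
\end{equation}
In AMP, the maps $p_t,q_t$ are designed to make the iterates asymptotically Gaussian, with a covariance given by the \emph{state evolution} recursion. This was first proved for Gaussian matrices \cite{Bol14,BM11} and later for rotationally invariant matrices \cite{RSF19,Fan22}.

The same predictions are accurate for many matrices that have almost no randomness. Dudeja, Lu and Sen \cite{DLS23} explained this for the memory-free iteration of \c{C}akmak and Opper \cite{CO19},
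\begin{equation}\label{eq:amp}
z^{(t+1)}=M\Big(f_{t+1}(z^{(t)})-\frac{\langle f_{t+1}(z^{(t)}),z^{(t)}\rangle}{\|z^{(t)}\|^2}\,z^{(t)}\Big).
\end{equation}
They proved state evolution for \emph{semi-random} matrices $M=S\Psi S$. Here $S$ is a diagonal matrix of independent signs, and $\Psi$ is a deterministic matrix of bounded operator norm such that, for every $\epsilon>0$,
\begin{equation}\label{eq:old}
\max_{i,j}|\psi_{ij}|+\max_{i\ne j}|(\Psi\Psi\tran)_{ij}|=O(N^{-1/2+\epsilon}),
\qquad \max_i|(\Psi\Psi\tran)_{ii}-\sigma_\psi^2|\to0 .
\end{equation}
Universality has since been established for algorithms with long memory \cite{DSL24,WZF24} and for certain deterministic matrices \cite{GJKP26}.

A unit vector always has an entry of size at least $N^{-1/2}$, so \eqref{eq:old} asks for nearly perfect flatness. The scale $N^{-1/2+\epsilon}$ also appears in the universality theorems for structured matrices in \cite{DSL24,WZF24,GJKP26}. It comes from the moment method, where small entries must pay for free summation indices. These theorems are also asymptotic, and they concern a fixed number of iterations.

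This paper improves the theorem of \cite{DLS23} in three ways.
\begin{enumerate}
\item We replace \eqref{eq:old} by an averaged fourth-moment condition with no rate. For symmetric matrices the new condition is necessary as well as sufficient (Theorem~\ref{thm:iff}).
\item We give a finite-sample bound for Lipschitz non-linearities, which lets the number of iterations grow with $N$ (Theorem~\ref{thm:rate}).
\item We show that the signs serve only to center the non-linearities. If these are already centered, the matrix can be fully deterministic (Theorem~\ref{thm:rate}).
\end{enumerate}
The sufficiency statements extend to long memory, several matrices and side information (Theorem~\ref{thm:general}).

\subsection{Notation}

\emph{Linear algebra:} For vectors, $\|\cdot\|$ and $\|\cdot\|_1$ are the $\ell_2$ and $\ell_1$ norms. For matrices, $\|\cdot\|_\op$ is the operator norm, $\|\cdot\|_{\mathrm{tr}}$ is the trace norm, and $\|X\|_\infty=\max_{i,j}|x_{ij}|$. For $X\in\R^{N\times N}$ and $p\in\{2,4\}$ we set
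\[
|X|_p=\Big(\frac1N\sum_{i,j=1}^N|x_{ij}|^p\Big)^{1/p}.
\]
Each row of $X$ has norm at most $\|X\|_\op$, so
\begin{equation}\label{eq:easy}
|X|_p\le\|X\|_\op,\qquad |X|_4^2\le\|X\|_\infty\|X\|_\op .
\end{equation}
The all-ones vector is $\mathbf 1$.

\emph{Arrays:} An array $x\in\R^{N\times T}$ has columns $x^{(1)},\dots,x^{(T)}$ and rows $x_1,\dots,x_N$. Non-linearities act row by row. A function of the first $t-1$ coordinates is also regarded as a function on $\R^T$.

\emph{Probability:} $W_p(X,X')$ is the Wasserstein-$p$ distance between the laws of $X$ and $X'$. For a standard Gaussian vector $g$, we write $g'$ for an independent copy and $g_\rho=\rho g+\sqrt{1-\rho^2}\,g'$ for $\rho\in[0,1]$. Gaussian laws may be degenerate.

\subsection{Main Result}

\begin{definition}[Weakly Semi-random Ensemble]\label{def:weak}
A \emph{signed ensemble} is a sequence of $N\times N$ matrices $M=S\Psi S$, where $S=\diag(s_1,\dots,s_N)$ has i.i.d.\ uniform $\pm1$ entries and $\Psi$ is deterministic with $\sup_N\|\Psi\|_\op<\infty$. It is \emph{weakly semi-random} with constant $\sigma_\psi^2>0$ if
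\begin{equation}\label{eq:new}
|\Psi|_4\to0\qquad\text{and}\qquad|\Psi\Psi\tran-\sigma_\psi^2I|_4\to0 .
\end{equation}
\end{definition}

\begin{remark}
By \eqref{eq:easy}, condition \eqref{eq:new} holds whenever the entries of $\Psi$ and of $\Psi\Psi\tran-\sigma_\psi^2I$ tend to zero uniformly, however slowly. In particular \eqref{eq:old} implies \eqref{eq:new}. Condition \eqref{eq:new} also permits $o(N)$ entries of constant size.
\end{remark}

\begin{assumption}[Initialization]\label{as:init}
$z^{(0)}\sim\cN(0,\sigma_0^2I_N)$ is independent of $S$, and $\sigma_0>0$.
\end{assumption}

\paragraph{State Evolution Recursion.}
Let $(Z_0,\dots,Z_T)$ be the centered Gaussian vector in which $Z_0\sim\cN(0,\sigma_0^2)$ is independent of the other coordinates and, for $s,t\ge1$,
\begin{equation}\label{eq:se}
\E[Z_sZ_t]=\sigma_\psi^2\,\E[\check f_s(Z_{s-1})\check f_t(Z_{t-1})],\qquad
\check f_t(x)=f_t(x)-\frac{\E[Z_{t-1}f_t(Z_{t-1})]}{\E Z_{t-1}^2}\,x .
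\end{equation}
As in \cite{DLS23}, we assume that no $f_t$ has the form $x\mapsto\alpha x$, so all the variances are positive. The ratio in \eqref{eq:amp} is read as $0$ if $z^{(t)}=0$.

\begin{definition}[Convergence of Empirical Distributions]
For random vectors $v^{(1)},\dots,v^{(k)}\in\R^N$, we write $(v^{(1)},\dots,v^{(k)})\pw V$ if $N^{-1}\sum_ih(v^{(1)}_i,\dots,v_i^{(k)})\to\E h(V)$ in probability for every $h$ with
\begin{equation}\label{eq:pl}
|h(x)-h(x')|\le(1+\|x\|+\|x'\|)\,\|x-x'\| .
\end{equation}
\end{definition}

\begin{theorem}\label{thm:iff}
Let $M=S\Psi S$ be a signed ensemble, fix $\sigma_\psi^2>0$, and run \eqref{eq:amp} under Assumption~\ref{as:init}.
\begin{enumerate}[label=(\alph*)]
\item If \eqref{eq:new} holds, then for every fixed $T$ and all Lipschitz $f_1,\dots,f_T$,
\begin{equation}\label{eq:conv}
(z^{(0)},\dots,z^{(T)})\pw(Z_0,\dots,Z_T).
\end{equation}
\item Conversely, let $\Psi$ be symmetric. Suppose \eqref{eq:conv} holds for $T=1$, $f_1\equiv1$, and also for $T=2$, $f_1(x)=|x|/\sigma_0$, $f_2=\sin$. Then \eqref{eq:new} holds.
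\end{enumerate}
\end{theorem}

Thus, for symmetric matrices, two explicit runs of at most two steps decide whether state evolution holds for all Lipschitz non-linearities and all $T$.

We call $f_t$ \emph{divergence-free} if $\E[Z_{t-1}f_t(Z_{t-1})]=0$, that is, if $\check f_t=f_t$. For such functions we study the simpler iteration
\begin{equation}\label{eq:simple}
z^{(t+1)}=Mf_{t+1}(z^{(t)}).
\end{equation}

\begin{theorem}\label{thm:rate}
For each $K\ge1$ there are $C,c>0$ such that the following holds for all $N,T\ge1$. Let $f_1,\dots,f_T$ be divergence-free and $K$-Lipschitz, and let $|f_t(0)|$, $\sigma_0$, $\sigma_\psi$ and $\|\Psi\|_\op$ be at most $K$. Suppose that either
\begin{enumerate}[label=(\roman*)]
\item $M=S\Psi S$, or
\item $M=\Psi$ and $\E f_t(Z_{t-1})=0$ for all $t$.
\end{enumerate}
Put $\delta=\max\{N^{-1/2},|\Psi|_4,|\Psi\Psi\tran-\sigma_\psi^2I|_4\}$. Under Assumption~\ref{as:init}, for every $h$ obeying \eqref{eq:pl}, the iteration \eqref{eq:simple} satisfies
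\[
\E\Big|\frac1N\sum_{i=1}^Nh(z^{(0)}_i,\dots,z_i^{(T)})-\E h(Z_0,\dots,Z_T)\Big|\le C^T\delta^{\,c/\log(eT)} .
\]
\end{theorem}

\begin{remark}
If $\delta\le N^{-\gamma}$ for some $\gamma>0$, the bound tends to zero for $T\le c'\log N/\log\log N$, where $c'=c'(K,\gamma)>0$.
\end{remark}

\begin{remark}\label{rem:center}
The centering in (ii) cannot simply be dropped. For the normalized Walsh--Hadamard matrix, $f_1\equiv1$ gives $z^{(1)}=(\sqrt N,0,\dots,0)$. If $\Psi\mathbf 1=0$, however, centering is no restriction, since subtracting constants from the $f_t$ leaves the iterates unchanged.
\end{remark}

Both sufficiency statements follow from a theorem on the long-memory iteration
\begin{equation}\label{eq:vamp}
z^{(t)}=M_t\,F_t(z^{(1)},\dots,z^{(t-1)};a),\qquad t=1,\dots,T,
\end{equation}
a formulation that we take from \cite{DSL24}. The rows $a_1,\dots,a_N$ are i.i.d.\ copies of a random vector $A\in\R^b$, independent of $S$. Given a positive semidefinite $\Omega\in\R^{T\times T}$, the state evolution is now the vector $Z=(Z_1,\dots,Z_T)\sim\cN(0,\Sigma)$, independent of $A$, defined recursively by
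\[
\Sigma_{st}=\Omega_{st}\Phi_{st},\qquad\Phi_{st}=\E[F_s(Z;A)F_t(Z;A)] .
\]
The matrix $\Sigma$ is positive semidefinite by the Schur product theorem.

\begin{assumption}\label{as:main}
For some $K\ge1$, the following hold for all $t$.
\begin{enumerate}
\item $\Psi_t\in\R^{N\times N}$ is deterministic, $\|\Psi_t\|_\op\le K$, and $\Omega_{tt}\le K^2$.
\item $F_t$ is measurable, $|F_t(z;a)-F_t(z';a)|\le K\|z-z'\|_1$, and $\E F_t(0;A)^4\le K^4$.
\item $\E[Z_sF_t(Z;A)]=0$ for $1\le s<t$.
\item Either $M_t=S\Psi_tS$ for all $t$, or else $M_t=\Psi_t$ and $\E F_t(Z;A)=0$ for all $t$.
\item The test function $h$ is measurable and, for some $\beta\ge0$ with $\E\beta(A)^4\le K^4$,
\[
|h(0;a)|\le\beta(a)^2,\qquad|h(z;a)-h(z';a)|\le(\beta(a)+\|z\|+\|z'\|)\|z-z'\|.
\]
\end{enumerate}
\end{assumption}

The next assumption is needed only for the rate.

\begin{assumption}\label{as:reg}
$\E\|A\|^2\le K^2$ and, for $a,a'$ in the support of $A$,
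\[
|F_t(0;a)|\le K(1+\|a\|),\qquad|F_t(z;a)-F_t(z;a')|\le K(1+\|z\|_1+\|a\|+\|a'\|)\|a-a'\|.
\]
\end{assumption}

\begin{theorem}\label{thm:general}
Consider \eqref{eq:vamp} under Assumption~\ref{as:main}, and put
\[
\delta=\max_{s,t}\big\{N^{-1/2},\,|\Psi_t|_4,\,|\Psi_s\Psi_t\tran-\Omega_{st}I|_4\big\},\qquad
\Err=\E\Big|\frac1N\sum_{i=1}^Nh(z_i;a_i)-\E h(Z;A)\Big| .
\]
\begin{enumerate}[label=(\alph*)]
\item If only the matrices $\Psi_t$ depend on $N$ and $\delta\to0$, then $\Err\to0$.
\item Under Assumption~\ref{as:reg}, $\Err\le C^T\delta^{\,c/\log(eT)}$ for all $N,T$, where $C,c>0$ depend only on $K$ and $b$.
\end{enumerate}
\end{theorem}

\begin{remark}
No non-degeneracy of $\Sigma$ is required. We do not claim that the rate or the range of $T$ is optimal, and we prove the converse in Theorem~\ref{thm:iff} only for symmetric $\Psi$.
\end{remark}

\subsection{Examples of Weakly Semi-random Ensembles}

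For orthogonal $\Psi$ and $\sigma_\psi^2=1$, condition \eqref{eq:new} reduces to $|\Psi|_4\to0$.

\paragraph{Example 1 (Sparse Transforms).}
Let $\Psi$ be any permutation matrix times $I_{N/d}\otimes H_d$, where $H_d$ is a normalized Hadamard matrix of order $d$. Then $|\Psi|_4^4=1/d$, so $d\to\infty$ suffices. Condition \eqref{eq:old} would require $d=N^{1-o(1)}$.

\paragraph{Example 2 (Tensor Powers).}
Let $O$ be a fixed orthogonal matrix that is not a signed permutation, and let $\Psi=O^{\otimes n}$. Then $|O|_4<1$, and $|\Psi|_4=|O|_4^n=N^{-\gamma}$ for some $\gamma>0$. So Theorem~\ref{thm:rate} covers order $\log N/\log\log N$ iterations. Condition \eqref{eq:old} fails unless all entries of $O$ have the same modulus.

\paragraph{Example 3 (Expander Graphs).}
Let $B$ be the adjacency matrix of a $d$-regular graph with no $4$-cycles, whose eigenvalues on $\mathbf 1^\perp$ are $O(\sqrt d)$. Non-bipartite Ramanujan graphs of large girth \cite{LPS88} are explicit instances. Put $\Psi=(B-\frac dN\mathbf 1\mathbf 1\tran)/\sqrt d$. Two distinct vertices have at most one common neighbor, and hence $d(d-1)<N$. It follows that $\|\Psi\|_\infty\le d^{-1/2}$ and $\|\Psi^2-I\|_\infty\le3/d$, so \eqref{eq:new} holds if $d\to\infty$. Since $\Psi\mathbf 1=0$, Theorem~\ref{thm:rate}(ii) and Remark~\ref{rem:center} give state evolution on the deterministic graph itself.

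\section{Applications to First-Order Methods and Ising Models}

In this section $M=S\Psi S$ is a signed ensemble, $\Psi$ is symmetric, and the spectral distribution of $\Psi$ converges to a measure $\mu$ with moments $m_k$. Its rotationally invariant counterpart is $U\Psi U\tran$, where $U$ is Haar orthogonal and independent of everything else.

\subsection{The Spectral Universality Class}

A \emph{first-order method} is an iteration \eqref{eq:gfom} with a fixed number of steps and i.i.d.\ side information. We require that $p_t,q_t$ are Lipschitz in $x$ uniformly in $a$, and that $p_t(0;A),q_t(0;A)\in L^4$. The spectral universality class of \cite{DSL24} is defined by entry-wise bounds of order $N^{-1/2+\epsilon}$ on all centered powers of the matrix. The exact class is as follows.

\begin{corollary}\label{cor:gfom}
The iterates of every first-order method have the same $\mathrm{PW}_2$ limit under $S\Psi S$ as under $U\Psi U\tran$ if and only if
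\begin{equation}\label{eq:spec}
|\Psi^k-m_kI|_4\to0\qquad\text{for every }k\ge1 .
\end{equation}
\end{corollary}

The proof is in Section~\ref{sec:final}.

\subsection{Mean-Field Ising Models}

The algorithm of \cite{CO19} for the TAP equations with coupling matrix $J$ has the form \eqref{eq:simple}. It is driven by the centered resolvent
\[
M(\lambda)=(\lambda I-J)^{-1}-N^{-1}\Tr[(\lambda I-J)^{-1}]\,I .
\]

\begin{corollary}
Let $J=S\Psi S$ satisfy \eqref{eq:spec}, where $\mu$ is not a point mass. Let $\lambda>\limsup_N\lambda_{\max}(\Psi)$ and $r(x)=1/(\lambda-x)$. Then $M(\lambda)$ is weakly semi-random with $\sigma_\psi^2=\Var_\mu(r)$, so Theorems~\ref{thm:iff} and~\ref{thm:rate} apply to it.
\end{corollary}

\begin{proof}
For large $N$, the spectra lie in a fixed compact interval that does not contain $\lambda$. Approximate $r$ and $r^2$ uniformly by polynomials on this interval. Then \eqref{eq:easy} and \eqref{eq:spec} give $|r(\Psi)^j-(\int r^j d\mu)I|_4\to0$ for $j=1,2$. Together with $N^{-1}\Tr r(\Psi)\to\int r\,d\mu$, this yields \eqref{eq:new}.
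\end{proof}

\section{Related Work}

\paragraph{Gaussian Universality.}
For matrices with independent entries, see \cite{BLM15,CL21,WZF24,DK26}. The Wigner-type theorem of \cite{WZF24} includes sparse matrices, but it relies on the independence of the entries. The fourth-moment hypothesis of \cite{DK26} is a tail condition on such entries, unlike \eqref{eq:new}. Nguyen, Lu and Sen \cite{NLS26} obtain rates, for a fixed number of iterations, in a rank-one sensing model with independent columns.

\paragraph{Semi-random Matrices.}
The closest works are \cite{DLS23} and its sequel by Dudeja, Sen and Lu \cite{DSL24}. The sequel treats long memory and side information, and deduces universality for general first-order methods. Wang, Zhong and Fan \cite{WZF24} treat matrices invariant under signed permutations. They allow deterministic side information and prove almost sure convergence, which we do not. For these ensembles, all three papers assume entry-wise bounds of order $N^{-1/2+\epsilon}$. We know of no earlier converse or finite-sample bound in the semi-random setting.

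\paragraph{Deterministic Matrices.}
Gorini, Jones, Kunisky and Pesenti \cite{GJKP26}, addressing conjectures from \cite{MPR94}, computed the traffic distribution of symmetric orthogonal matrices with entries at most $N^{-1/2+o(1)}$, after compression to $\mathbf 1^\perp$. They handle other matrices under stronger delocalization hypotheses. This determines the dynamics of polynomial first-order methods for a fixed number of steps, and it identifies the direction $\mathbf 1$ as the obstruction, in agreement with Remark~\ref{rem:center}. They also construct AMP algorithms for ensembles outside the rotationally invariant class. We do not consider those ensembles or the full traffic distribution.

\paragraph{Non-asymptotic State Evolution.}
The range $\log N/\log\log N$ was obtained for Gaussian matrices in \cite{RV18} and for rotationally invariant matrices in \cite{CR23}. For Gaussian matrices, Reeves \cite{Ree25} reaches $o(\log N)$. Whether that range holds in our setting remains open.

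\paragraph{Sources of the Techniques.}
Alternating products of flat matrices and centered diagonal matrices appear in free probability \cite{TCSV10,AF14} and in the analysis of linearized AMP \cite{DB20}, where they are treated by moments. We estimate them with the Maurey--Pisier inequality \cite{Pis86}. Our normal approximation is the second-order Poincar\'e inequality of Chatterjee \cite{Cha09} and of Nourdin, Peccati and Reinert \cite{NPR09}. We also use Price's formula \cite{Pri58} and Gelbrich's comparison of Wasserstein distances \cite{Gel90}. The use of the Efron--Stein and Poincar\'e inequalities for concentration follows \cite{DLS23}.

\section{Proof Outline}

The main task is Theorem~\ref{thm:general}. Its proof has four steps.
\begin{enumerate}[label=(\roman*)]
\item We absorb the signs into the side information, and replace the iteration by a smooth function $y$ of a single Gaussian vector $g$. We correct the non-linearities row by row, so that the diagonal matrices in the Jacobian of $y$ have mean exactly zero.
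\item The derivatives of $y$ are built from products $\Psi D\Psi\cdots D\Psi$. We show that these products are delocalized. This step uses only that each $D$ is a bounded, centered, Lipschitz function of $g$. No independence between the factors or their entries is needed.
\item Delocalization implies that most rows of $y$ are nearly Gaussian. It also implies that the $NT\times NT$ covariance of $y$ nearly solves a Gaussian fixed-point equation.
\item That equation is a contraction in a weighted Wasserstein distance. State evolution provides a second approximate solution, so the two are close.
\end{enumerate}

\subsection{Proof ideas for Step (ii)}

Consider first $P=\Psi D\Psi$, where $\|\Psi\|_\op\le1$ and the diagonal of $D$ is centered and $L$-Lipschitz. The entry $p_{kj}$ is centered and Lipschitz with constant $L(\sum_l\psi_{kl}^2\psi_{lj}^2)^{1/2}$. Gaussian concentration and Cauchy--Schwarz then give $\E|P|_4^4\le CL^4|\Psi|_4^4$. Longer products need two more ideas.

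\paragraph{Idea 1: Two norms.}
A longer product has a non-zero mean. We show that the mean is small in $|\cdot|_2$, whereas fluctuations are naturally measured in $|\cdot|_4$. The infimal convolution of these two norms lets an induction close without losing a power of $\delta$.

\paragraph{Idea 2: Halving.}
Each step of the induction costs a power of $L$, which is exponential in $T$. We arrange that each step halves the length of the product, so there are only $O(\log T)$ steps. This is the source of the exponent $c/\log(eT)$.

\subsection{Outline for the remaining paper}

Section~\ref{sec:general} states three propositions and derives Theorem~\ref{thm:general} from them. They are proved in Sections~\ref{sec:words}, \ref{sec:gauss} and~\ref{sec:stab}. Section~\ref{sec:final} proves Theorems~\ref{thm:iff} and~\ref{thm:rate} and Corollary~\ref{cor:gfom}. Appendix~\ref{app:reg} contains the smoothing construction.

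\section{Proof of Theorem~\ref{thm:general}}\label{sec:general}

\subsection{Key Results}

\subsubsection{Removing the Signs and Smoothing}

\begin{lemma}\label{lem:signs}
It suffices to prove Theorem~\ref{thm:general} when $M_t=\Psi_t$ and $\E F_t(Z;A)=0$ for all $t$.
\end{lemma}

\begin{proof}
Suppose $M_t=S\Psi_tS$. The vectors $w^{(t)}=Sz^{(t)}$ obey \eqref{eq:vamp} with matrices $\Psi_t$, side information $(a_i,s_i)$, and non-linearities $F'_t(w;a,s)=sF_t(sw;a)$. The test function becomes $h(sw;a)$.

If $s$ is an independent uniform sign, then $sZ$ has the law of $Z$ and is independent of $(A,s)$. By induction on $t$, the new iteration therefore has the same $\Phi$ and $\Sigma$. It also satisfies $\E F_t'=0$, and $\E[Z_rF_t']=0$ for $r<t$.

Assumption~\ref{as:reg} is inherited with $2K$ and $b+1$ in place of $K$ and $b$. For $s\ne s'$, this follows from $|F_t(z;a)|\le K(1+\|z\|_1+\|a\|)$ and $|s-s'|=2$.
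\end{proof}

We work in this case through Section~\ref{sec:stab}. The letter $C$ denotes constants that depend only on $K$, and also on $b$ where Assumption~\ref{as:reg} is used. The Lipschitz bounds and induction on $t$ give
\begin{equation}\label{eq:apriori}
\E\|Z\|^4+\max_t\E F_t(Z;A)^4+\frac1N\sum_i\E\|z_i\|^2\le C^T,\qquad\text{and hence}\qquad\Err\le C^T .
\end{equation}
In particular, we may assume $\delta\le1$.

\begin{definition}[Regularization]
Let $\eta>0$ and $\Lambda\ge1$. An \emph{$(\eta,\Lambda)$-regularization} is a coupling of $A$ with $G\sim\cN(0,1)$, together with smooth functions $\hat F_t:\R^{t-1}\times\R\to\R$ having bounded derivatives of all orders, such that:
\begin{enumerate}
\item $\hat F_t$ is even in its last argument, and $|\partial_s\hat F_t|\le K$ for $1\le s<t$;
\item $\hat F_t$ and its partial derivatives of order at most three are bounded by $\Lambda$;
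\item $\|\hat F_t(Z;G)-F_t(Z;A)\|_{L^2}\le\eta$, where $Z$ is independent of $(G,A)$.
\end{enumerate}
We write $\partial_0$ for the derivative in the last argument.
\end{definition}

\begin{lemma}\label{lem:reg}
For every $\eta>0$ there is an $(\eta,\Lambda)$-regularization with $\Lambda$ independent of $N$. Under Assumption~\ref{as:reg}, for every $\lambda\in(0,1]$ there is one with $\eta=C^T\lambda$ and $\Lambda=C\lambda^{-C}$.
\end{lemma}

The proof is in Appendix~\ref{app:reg}. Fix a regularization and let $(g_i,a_i)$ be i.i.d.\ copies of $(G,A)$, so that $g\sim\cN(0,I_N)$. We use two abbreviations:
\[
\cL=(C^T\Lambda)^{C},\qquad\eps=(C^T\Lambda)^{C\log(eT)}\,\delta^{c}.
\]
The constants $C$ and $c>0$ in them may change from line to line, a bounded number of times in all. For example, $\cL\eps^{1/3}$ is again written $\eps$.

\subsubsection{The Centered Iteration}

Define arrays $u=u(g)$ and $y=y(g)$ recursively in $t$ by
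\begin{equation}\label{eq:aux}
y^{(t)}=\Psi_tu^{(t)},\qquad u_i^{(t)}=\tilde F_{t,i}(y_i;g_i),
\end{equation}
where
\[
\tilde F_{t,i}(x;x_0)=\hat F_t(x;x_0)-\E\hat F_t(y_i;g_i)-\sum_{1\le s<t}\E[\partial_s\hat F_t(y_i;g_i)]\,x_s .
\]
Both $u$ and $y$ are centered. We make the same correction for Gaussian inputs. If $X\in\R^T$ is a centered Gaussian vector independent of $G$, let $\cF(X;G)\in\R^T$ have coordinates
\[
\cF_t(X;G)=\hat F_t(X;G)-\E\hat F_t(X;G)-\sum_{1\le s<t}\E[\partial_s\hat F_t(X;G)]\,X_s .
\]
For a centered Gaussian array $X$ independent of $g$, the array $\cF(X;g)$ has rows $\cF(X_i;g_i)$.

\begin{lemma}\label{lem:proj}
Let $X,X'\in\R^T$ be centered, jointly Gaussian, and independent of $(G,A)$. Then
\[
\|\cF_t(X;G)-\cF_t(X';G)\|_{L^2}\le K\sum_{s<t}\|X_s-X_s'\|_{L^2}.
\]
If $X'\sim\cN(0,\Sigma)$, then also
\[
\|\cF_t(X;G)-F_t(X';A)\|_{L^2}\le\eta+K\sum_{s<t}\|X_s-X_s'\|_{L^2}.
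\]
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the span of the coordinates of $X$ and $X'$, and let $\Pi$ be the orthogonal projection in $L^2$ onto $\R\oplus\mathcal H$. Gaussian integration by parts gives $\cF_t(X;G)=(1-\Pi)\hat F_t(X;G)$, and likewise for $X'$. The first bound follows because $1-\Pi$ is a contraction.

Now let $X'\sim\cN(0,\Sigma)$. Every element of $\mathcal H$ is a linear combination of $X_1',\dots,X_{t-1}'$ plus a centered variable independent of $(X'_1,\dots,X'_{t-1},A)$. Assumption~\ref{as:main} therefore gives $\Pi F_t(X';A)=0$. Hence the second norm is at most $\|\hat F_t(X;G)-F_t(X';A)\|_{L^2}$, and the triangle inequality finishes the proof.
\end{proof}

\subsubsection{Delocalization of Words}

For $X\in\R^{N\times N}$ define
\[
\|X\|_*=\inf\{|X'|_4+|X''|_2:\ X=X'+X''\}.
\]
This is a norm, and it is invariant under transposition. It does not increase when $X$ is multiplied by a diagonal matrix with entries in $[-1,1]$.

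\begin{definition}[Words]
Fix $L\ge1$ and a standard Gaussian vector $g$ of any dimension. A random matrix $D=\diag(d(g))$ is \emph{admissible} if $d$ is smooth with bounded derivatives and
\[
\max_i|d_i|\le1,\qquad\|\nabla d\|_\op\le L,\qquad\E\,d(g)=0 .
\]
A \emph{word of length $k\ge0$} is a product $B_0D_1B_1\cdots D_kB_k$, where the $D_j$ are admissible and the $B_j$ are deterministic with $\|B_j\|_\op\le1$ and $|B_j|_4\le\delta$.
\end{definition}

Words have operator norm at most one, and the transpose of a word is a word. If $\diag(d(g))$ is admissible, then both it and $\diag(d(g_\rho))$ are admissible as functions of $(g,g')$.

\begin{proposition}\label{prop:words}
Let $k\ge1$ and $\epsilon_k=(4kL^2)^{1+\log_2k}\delta$. Let $P,P'$ be words of length at most $k$, and let $D,D',\Delta,\Delta'$ be admissible, all being functions of the same Gaussian vector. Then:
\begin{enumerate}[label=(\alph*)]
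\item $\E\|P\|_*\le\epsilon_k$;
\item $|\E[DP\Delta\Delta']|_2\le(k+2)L^2\epsilon_k$;
\item $|\E[D(H-\E H)D']|_2^2\le32(k+1)^2L^4\epsilon_k$, where $H=P\Delta\Delta'P'$.
\end{enumerate}
\end{proposition}

\subsubsection{Gaussian Equivalence and Stability}

Let $\theta=1/(3K^2)$. For a random array $x$ put
\[
\wn x^2=\frac1N\sum_{t=1}^T\theta^{2t}\,\E\|x^{(t)}\|^2 .
\]
Since $K\theta/(1-\theta)\le1/(2K)$, Young's convolution inequality gives
\begin{equation}\label{eq:contract}
\|v_i^{(t)}\|_{L^2}\le K\sum_{s<t}\|x_i^{(s)}\|_{L^2}\ \text{ for all }i,t
\qquad\Longrightarrow\qquad\wn v\le\frac1{2K}\wn x .
\end{equation}

For square-integrable arrays $x,x'$, let $\dist(x,x')$ be the minimum of $\wn{X-X'}$ over all couplings of centered Gaussian arrays $X,X'$ with the covariances of $x,x'$. This is a Wasserstein distance between Gaussian laws, so it satisfies the triangle inequality. Any pair of arrays can be replaced by a centered jointly Gaussian pair with the same joint covariance. Hence the minimum is attained by a jointly Gaussian coupling, and (as in \cite{Gel90})
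\begin{equation}\label{eq:gelbrich}
\dist(x,x')\le\wn{x-x'} .
\end{equation}

Let $Y$ be a centered Gaussian array with the covariance of $y$, independent of $(g,a)$.

\begin{proposition}[Gaussian Equivalence]\label{prop:gauss}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item On an extension of the probability space, there is for each $i$ a vector $\bar Y_i$ with the law of $Y_i$, independent of $(g_i,a_i)$, such that
\[
\frac1N\sum_i\E\big[\|y_i-\bar Y_i\|^2+\|u_i-\cF(\bar Y_i;g_i)\|^2\big]\le\eps .
\]
\item $\dist(u,\cF(Y;g))\le\eps$.
\item The Jacobians $J_t=\nabla y^{(t)}$ satisfy $\|J_t\|_\op\le\cL$, and $\E\|y_i\|^4\le\cL$ for each $i$.
\end{enumerate}
\end{proposition}

\begin{proposition}[Stability]\label{prop:stab}
$\big(\frac1N\sum_iW_2(Y_i,Z)^2\big)^{1/2}\le C^T\eta+\eps$.
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:general}}

\begin{proof}
We first show that, for every regularization,
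\begin{equation}\label{eq:master}
\Err\le C^T\eta+(C^T\Lambda)^{C\log(eT)}\delta^c .
\end{equation}

\emph{Step 1: Coupling.} Take $\bar Y_i$ from Proposition~\ref{prop:gauss}. Using fresh randomness, draw $\bar Z_i\sim\cN(0,\Sigma)$ so that $(\bar Y_i,\bar Z_i)$ is a jointly Gaussian $W_2$-optimal pair. This pair is independent of $(g_i,a_i)$. By Propositions~\ref{prop:gauss}(a) and~\ref{prop:stab},
\begin{equation}\label{eq:yZ}
\Big(\frac1N\sum_i\E\|y_i-\bar Z_i\|^2\Big)^{1/2}\le C^T\eta+\eps .
\end{equation}
Write $F=(F_1,\dots,F_T)$ and decompose
\[
F(y_i;a_i)-u_i=[F(y_i;a_i)-F(\bar Z_i;a_i)]+[F(\bar Z_i;a_i)-\cF(\bar Y_i;g_i)]+[\cF(\bar Y_i;g_i)-u_i].
\]
The first term is controlled by \eqref{eq:yZ}, the second by Lemma~\ref{lem:proj} and Proposition~\ref{prop:stab}, and the third by Proposition~\ref{prop:gauss}(a). Thus $\wn{F(y;a)-u}\le C^T\eta+\eps$. By \eqref{eq:vamp}, \eqref{eq:aux} and \eqref{eq:contract},
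\[
\wn{z-y}\le K\wn{F(z;a)-F(y;a)}+K\wn{F(y;a)-u}\le\tfrac12\wn{z-y}+C^T\eta+\eps .
\]
Removing the weights costs a factor $\theta^{-T}$. Therefore
\[
\zeta:=\Big(\frac1N\sum_i\E\big[\|z_i-y_i\|^2+\|y_i-\bar Z_i\|^2\big]\Big)^{1/2}\le C^T\eta+\eps .
\]
If $\zeta>1$, then \eqref{eq:master} follows from \eqref{eq:apriori}. Suppose $\zeta\le1$, and put $\bar h=N^{-1}\sum_ih(y_i;a_i)$. We have $\E h(\bar Z_i;a_i)=\E h(Z;A)$. Cauchy--Schwarz and \eqref{eq:apriori} then give
\[
\Err\le C^T\zeta+\Var(\bar h)^{1/2}.
\]

\emph{Step 2: Concentration.} To bound the variance, we may assume by mollification that $h$ is $C^1$ in its first argument. Apply the Efron--Stein inequality \cite{BLM13} to the independent pairs $(g_j,a_j)$. The sum $\sum_{i\ne j}h(y_i;a_i)$ depends on the $j$th pair only through $g_j$. The one-dimensional Gaussian Poincar\'e inequality therefore gives
\[
\Var(\bar h)\le\frac2{N^2}\sum_j\E\,h(y_j;a_j)^2+\frac2{N^2}\,\E\sum_j\Big(\sum_t\sum_{i\ne j}\partial_th(y_i;a_i)\,(J_t)_{ij}\Big)^2 .
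\]
Deleting the diagonal of $J_t$ at most doubles its operator norm. Also $\|\nabla h(x;a)\|\le\beta(a)+2\|x\|$. By Proposition~\ref{prop:gauss}(c), $\Var(\bar h)\le\cL/N\le\cL\delta^2$. This proves \eqref{eq:master}.

\emph{Step 3: Choice of regularization.} For (a), let $N\to\infty$ and then $\eta\to0$ in \eqref{eq:master}.

For (b), Lemma~\ref{lem:reg} gives constants $C_1\ge1$ and $c_1>0$ such that, for all $\lambda\in(0,1]$,
\[
\Err\le C_1^T\lambda+(C_1^T/\lambda)^{C_1\log(eT)}\delta^{c_1}.
\]
Take $\lambda=\delta^{c/\log(eT)}$ with $c=c_1/(2C_1+1)$. If $\lambda\ge C_1^{-T}$, then $\Err\le C^T\lambda$ by \eqref{eq:apriori}. Otherwise the last term is at most $\lambda^{-2C_1\log(eT)}\delta^{c_1}=\delta^c\le\lambda$.
\end{proof}

\section{Proof of Proposition~\ref{prop:words}}\label{sec:words}

We use two classical facts. In both, the functions are smooth and their derivatives grow at most polynomially.

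\begin{fact}[Maurey--Pisier \cite{Pis86}]\label{fact:pisier}
If $X(g)$ takes values in a finite-dimensional normed space, then
\[
\E\|X-\E X\|\le\frac\pi2\,\E\Big\|\sum_jg_j'\,\partial_jX(g)\Big\| .
\]
\end{fact}

\begin{fact}[Price \cite{Pri58}]\label{fact:price}
If $X_\rho\sim\cN(0,\Xi(\rho))$ and $\Xi$ is $C^1$ on $[0,1]$, then
\[
\frac{d}{d\rho}\E\phi(X_\rho)=\frac12\sum_{i,j}\dot\Xi_{ij}(\rho)\,\E\,\partial_i\partial_j\phi(X_\rho).
\]
In particular,
\begin{equation}\label{eq:cov}
\Cov(\phi(g),\chi(g_r))=\int_0^r\E\langle\nabla\phi(g),\nabla\chi(g_\rho)\rangle\,d\rho .
\end{equation}
\end{fact}

Fact~\ref{fact:price} holds for singular $\Xi$ as well. Its proof interpolates between independent copies of $X_\rho$ and $X_{\rho'}$ and integrates by parts, and this does not use invertibility.

\begin{lemma}\label{lem:norm}
Let $X,V,Q\in\R^{N\times N}$ be deterministic, and let $\xi$ be a centered Gaussian vector with covariance at most $L^2I$. Then:
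\begin{enumerate}[label=(\alph*)]
\item $\big(\frac1N\sum_k\max_lx_{kl}^2\big)^{1/2}\le\|X\|_*$;
\item $\frac1N\big|\sum_{k,l}q_{kl}x_{kl}v_{lk}\big|\le\|Q\|_\op\|X\|_*|V|_2$;
\item $\E\|X\diag(\xi)V\|_*\le3^{1/4}L\|X\|_*\|V\|_\op$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The left side is a norm. It is at most $|X|_2$. It is also at most $|X|_4$, by $\max_lx_{kl}^2\le(\sum_lx_{kl}^4)^{1/2}$ and Jensen's inequality.

(b) The sum over $l$ is at most $\max_l|x_{kl}|\cdot\|Q\|_\op(\sum_lv_{lk}^2)^{1/2}$ in absolute value. Apply Cauchy--Schwarz in $k$, and then (a).

(c) We may assume $\|V\|_\op=1$. The $(k,j)$ entry of $X\diag(\xi)V$ is centered Gaussian with variance at most $L^2\sum_lx_{kl}^2v_{lj}^2$. The rows and columns of $V$ have norm at most one. Hence $\E|X\diag(\xi)V|_2^2\le L^2|X|_2^2$ and
\[
\E|X\diag(\xi)V|_4^4\le\frac{3L^4}N\sum_{k,j}\Big(\sum_lx_{kl}^2v_{lj}^2\Big)^2\le\frac{3L^4}N\sum_{k,j,l}x_{kl}^4v_{lj}^2\le3L^4|X|_4^4 .
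\]
Apply these two bounds to the two parts of a decomposition $X=X'+X''$.
\end{proof}

Let $X$ be a product of deterministic and admissible matrices. Each occurrence of an admissible factor $D$ splits it as $X=X_-DX_+$. We write $\sum_{D\in X}$ for the sum over these occurrences.

\begin{lemma}\label{lem:arcs}
Let $X$ and $W$ be such products. Then
\begin{align}
\E\|X-\E X\|_*&\le3L\sum_{D\in X}\E\min\{\|X_-\|_*\|X_+\|_\op,\ \|X_-\|_\op\|X_+\|_*\},\label{eq:fluct}\\
\frac1N\big|\E\Tr[(X-\E X)W]\big|&\le L^2\sum_{D\in X}\sum_{D'\in W}\sup_{\rho}\E\min\{\|U\|_*|V|_2,\ |U|_2\|V\|_*\}.\label{eq:arcs}
\end{align}
Here $U=X_+\bar W_-$ and $V=\bar W_+X_-$, and a bar denotes evaluation at $g_\rho$.
\end{lemma}

\begin{proof}
The derivative of $X$ in the direction $g'$ is $\sum_{D\in X}X_-\diag(\xi)X_+$, where $\xi=\nabla d(g)\,g'$ for $D=\diag(d(g))$. Given $g$, the vector $\xi$ is centered Gaussian with covariance at most $L^2I$. Fact~\ref{fact:pisier}, together with Lemma~\ref{lem:norm}(c) and its transpose, gives \eqref{eq:fluct}, because $3^{1/4}\pi/2<3$.

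Next apply \eqref{eq:cov} with $r=1$ to each pair of entries $(x_{ij},w_{ji})$, and use the product rule. This gives
\[
\E\Tr[(X-\E X)W]=\sum_{D\in X}\sum_{D'\in W}\int_0^1\E\sum_{k,l}q_{kl}u_{kl}v_{lk}\,d\rho,\qquad Q=\nabla d(g)\,\nabla d'(g_\rho)\tran .
\]
We have $\|Q\|_\op\le L^2$. Lemma~\ref{lem:norm}(b), applied with $U$ and $V$ in either order, gives \eqref{eq:arcs}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:words}]
Let $e_m$ be the supremum of $\E\|P\|_*$ over all words of length at most $m$, in Gaussian vectors of all dimensions. Then $e_0\le\delta$, and $e_m$ is non-decreasing.

\emph{An estimate on means.} Let $P_1$ be a word and let $P_2$ be a word or the identity. Suppose each has length at most $m$, and that together they contain $j$ admissible factors. We claim that, for admissible $D$,
\begin{equation}\label{eq:mean}
|\E[P_1DP_2]|_2\le jL^2e_m .
\end{equation}
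Put $R=\E[P_1DP_2]\tran$ and apply \eqref{eq:arcs} with $X=D$ and $W=P_2RP_1$. Since $\E D=0$, the left side is $|R|_2^2$. If $D'$ lies in $P_2$, then $U$ is a word of length at most $m$ and $|V|_2\le|R|_2$. If $D'$ lies in $P_1$, the same holds with $U$ and $V$ exchanged. Hence $|R|_2^2\le jL^2e_m|R|_2$, which proves the claim.

\emph{Part (a).} Let $P$ have length $j$, where $1\le j\le k$. At each admissible factor, one of $P_-,P_+$ is a word of length at most $\lfloor k/2\rfloor$. So \eqref{eq:fluct} gives $\E\|P-\E P\|_*\le3kLe_{\lfloor k/2\rfloor}$. Splitting $P$ at its $\lceil j/2\rceil$th admissible factor and using \eqref{eq:mean} gives $\|\E P\|_*\le kL^2e_{\lfloor k/2\rfloor}$. Thus
\[
e_k\le4kL^2e_{\lfloor k/2\rfloor}.
\]
After $1+\lfloor\log_2k\rfloor$ halvings we reach $e_0$, so $e_k\le\epsilon_k$.

\emph{Part (b).} Put $R=\E[DP\Delta\Delta']\tran$ and apply \eqref{eq:arcs} with $X=D$ and $W=P\Delta\Delta'R$. There are at most $k+2$ terms. In each, $U$ is either a word of length at most $k$ or the matrix $\bar P\bar\Delta$, and $|V|_2\le|R|_2$. Hence $|R|_2^2\le(k+2)L^2e_k|R|_2$.

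\emph{Part (c).} We first show that, for any word $P_1$ of length at most $k$, any admissible $D_1$, and any deterministic $R$,
\begin{equation}\label{eq:PDR}
\E\|P_1D_1R\|_*\le4(k+1)L^2e_k\|R\|_\op .
\end{equation}
Every admissible factor of $P_1D_1R$ has a word on its left. So \eqref{eq:fluct} bounds the fluctuation by $3(k+1)Le_k\|R\|_\op$. By \eqref{eq:mean} with $P_2=I$, the mean contributes at most $kL^2e_k\|R\|_\op$. This proves \eqref{eq:PDR}. By transposition, the same bound holds for $RD_1P_1$.

Now put $R=\E[D(H-\E H)D']\tran$, so that $\|R\|_\op\le2$. Apply \eqref{eq:arcs} with $X=H$ and $W=D'RD$. The left side is $|R|_2^2$. There are at most $4(k+1)$ terms, and in each of them
\[
(U,V)=(H_+,\ R\bar DH_-)\qquad\text{or}\qquad(U,V)=(H_+\bar D'R,\ H_-).
\]
If the chosen factor of $H$ lies in $P\Delta$, then $H_-$ is a word of length at most $k$. If it lies in $\Delta'P'$, then $H_+$ is such a word. So in all four cases, one of $U,V$ is a word, or a matrix covered by \eqref{eq:PDR} or its transpose, in the Gaussian vector $(g,g')$. The matrix $R$ occurs exactly once in the pair. Each term is therefore at most $4(k+1)L^2e_k\|R\|_\op$, and summing proves (c).
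\end{proof}

\section{Proof of Proposition~\ref{prop:gauss}}\label{sec:gauss}

We begin with the form of the second-order Poincar\'e inequality \cite{Cha09,NPR09} that we need.

\begin{lemma}\label{lem:second}
Let $V(g)\in\R^m$ be smooth and centered, with bounded derivatives and $\|\nabla V_i\|\le L$ for all $i$. Let $V^\circ$ be a centered Gaussian vector with the same covariance. If $\phi\in C^2$ has second partial derivatives bounded by $1$, then
\[
|\E\phi(V)-\E\phi(V^\circ)|\le2mL\sum_i\E\|\nabla^2V_i\|_\op .
\]
\end{lemma}

\begin{proof}
Let $\Gamma_{ij}(g)=\int_0^1\E_{g'}\langle\nabla V_i(g_\rho),\nabla V_j(g)\rangle\,d\rho$. By \eqref{eq:cov}, $\E[V_i\chi(V)]=\sum_j\E[\Gamma_{ij}\partial_j\chi(V)]$ for smooth $\chi$ with bounded derivatives. In particular $\E\Gamma_{ij}=\E[V_iV_j]$.

By mollification we may assume $\phi$ is smooth. Take $V^\circ$ independent of $g$ and set $V_\tau=\sqrt\tau\,V+\sqrt{1-\tau}\,V^\circ$. Then
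\[
\frac d{d\tau}\E\phi(V_\tau)=\frac12\sum_{i,j}\E[(\Gamma_{ij}-\E\Gamma_{ij})\,\partial_i\partial_j\phi(V_\tau)].
\]
By Fact~\ref{fact:pisier},
\[
\E|\Gamma_{ij}-\E\Gamma_{ij}|\le2\,\E\|\nabla\Gamma_{ij}\|\le2L\big(\E\|\nabla^2V_i\|_\op+\E\|\nabla^2V_j\|_\op\big).
\]
Sum over $i,j$ and integrate over $\tau$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gauss}]
\emph{Step 1: Derivatives.} For $0\le s<t$, let $D_{ts}$ be the diagonal matrix with entries $\partial_s\tilde F_{t,i}(y_i;g_i)$. For $s\ge1$ it has norm at most $2K$, and it is centered by construction. The matrix $D_{t0}$ has norm at most $\Lambda$. It too is centered, because $y$ is even in each $g_i$ while $\partial_0\hat F_t$ is odd in its last argument.

With $J_0=I$, the chain rule gives
\[
\nabla u^{(t)}=\sum_{s=0}^{t-1}D_{ts}J_s,\qquad J_t=\Psi_t\nabla u^{(t)}=\sum_{r=1}^tP_{tr}D_{r0},
\]
where $P_{tt}=\Psi_t$ and, in general,
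\[
P_{tr}=\sum_{t=t_0>t_1>\dots>t_j=r}\Psi_{t_0}D_{t_0t_1}\Psi_{t_1}\cdots D_{t_{j-1}t_j}\Psi_{t_j}.
\]
This sum has at most $2^T$ terms, so $\|P_{tr}\|_\op\le C^T$ and $\|J_t\|_\op\le\cL$. Gaussian concentration then gives $\E\|y_i\|^4\le\cL$. This proves (c).

The diagonal of $D_{ts}$ has Jacobian $\sum_{r\ge0}\diag(\partial_r\partial_s\hat F_t)J_r$, of norm at most $\cL$. Hence $D_{ts}/(2K)$ for $s\ge1$ and $D_{t0}/\Lambda$ are admissible with $L=\cL$. Each term of $P_{tr}$ is then a word of length at most $T$, times a scalar of size at most $C^T$. Define
\[
\omega_i=\sum_{r\le t}\E\max_l|(P_{tr})_{il}| .
\]
By Proposition~\ref{prop:words}(a) and Lemma~\ref{lem:norm}(a), the average of the $\omega_i$ is at most $\eps$. Since $\omega_i\le\cL$, Jensen's inequality gives
\begin{equation}\label{eq:omega}
\frac1N\sum_i\big(\omega_i^{1/3}+\omega_i+\omega_i^2\big)\le\eps .
\end{equation}
Differentiating \eqref{eq:aux} twice and unrolling the recursion in the same way gives
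\[
\nabla^2y_i^{(t)}=\sum_{r=1}^t\sum_{p,q=0}^{r-1}J_p\tran\diag\Big((P_{tr})_{il}\,\partial_p\partial_q\hat F_r(y_l;g_l)\Big)_{l\le N}J_q .
\]
Thus $\E\|\nabla^2y_i^{(t)}\|_\op\le\cL\omega_i$.

\emph{Step 2: Pairs of rows.} Fix $\rho$, and let a superscript $\rho$ denote evaluation at $g_\rho$. In particular $g_l^\rho=(g_\rho)_l$. Let $(Y,Y^\rho)$ be a centered Gaussian pair with the covariance of $(y,y^\rho)$, independent of $(g,g')$.

Since $y$ is even in $g$, the pair $(y,y^\rho)$ is uncorrelated with $(g,g_\rho)$. So for any $k,l$, possibly equal, $(Y_k,g_k,Y_l^\rho,g_l^\rho)$ is the Gaussian vector with the covariance of $(y_k,g_k,y_l^\rho,g_l^\rho)$. Apply Lemma~\ref{lem:second} in the variable $(g,g')$. For every $\phi$ with second partial derivatives bounded by $\cL$, we get
\begin{equation}\label{eq:pair}
|\E\phi(y_k,g_k,y_l^\rho,g_l^\rho)-\E\phi(Y_k,g_k,Y_l^\rho,g_l^\rho)|\le\cL(\omega_k+\omega_l).
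\end{equation}
Take $k=l=i$ and $\phi=\hat F_t$ or $\partial_s\hat F_t$. This shows that the coefficients defining $\tilde F_{t,i}$ and $\cF_t(Y_i;g_i)$ differ by at most $\cL\omega_i$. Hence
\begin{equation}\label{eq:coef}
\|\tilde F_{t,i}(Y_i;g_i)-\cF_t(Y_i;g_i)\|_{L^2}\le\cL\omega_i .
\end{equation}

\emph{Step 3: Proof of (a).} Convolving a $1$-Lipschitz function on $\R^T$ with $\cN(0,\tau^2I)$ changes it by at most $\tau\sqrt T$. The result has second partial derivatives at most $1/\tau$. By \eqref{eq:pair} and Kantorovich duality,
\[
W_1(y_i,Y_i)\le\inf_{\tau>0}\big(2\tau\sqrt T+\cL\omega_i/\tau\big)\le\cL\omega_i^{1/2}.
\]
Let $y_i^\dagger$ be the row $y_i$ recomputed after replacing $g_i$ by an independent copy. It has the law of $y_i$, and it is independent of $(g_i,a_i)$. The Poincar\'e inequality in $g_i$ gives
\[
\E\|y_i-y_i^\dagger\|^2\le2\sum_t\E(J_t)_{ii}^2\le\cL\omega_i .
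\]
Using fresh randomness, draw $\bar Y_i$ so that $(y_i^\dagger,\bar Y_i)$ is a $W_1$-optimal coupling of the laws of $y_i$ and $Y_i$. Then $\bar Y_i$ is independent of $(g_i,a_i)$. By H\"older's inequality,
\[
\E\|y_i^\dagger-\bar Y_i\|^2\le\big(\E\|y_i^\dagger-\bar Y_i\|\big)^{2/3}\big(\E\|y_i^\dagger-\bar Y_i\|^4\big)^{1/3}\le\cL\omega_i^{1/3}.
\]
Together with \eqref{eq:omega}, this gives the bound on $y_i-\bar Y_i$. The bound on $u_i-\cF(\bar Y_i;g_i)$ then follows from \eqref{eq:coef} and the inequality $|\partial_s\tilde F_{t,i}|\le2K$ for $s\ge1$.

\emph{Step 4: Proof of (b).} For $p,q\ge1$ put $\Xi_{pq}(\rho)=\Cov(y^{(p)}(g),y^{(q)}(g_\rho))$, and put $\Xi_{00}(\rho)=\rho I$. By \eqref{eq:cov}, these matrices vanish at $\rho=0$ and are $C^1$, with
\[
\dot\Xi_{pq}(\rho)=\E[J_p(J_q^\rho)\tran],\qquad\|\dot\Xi_{pq}(\rho)\|_\op\le\cL .
\]
The same identity gives
\begin{equation}\label{eq:covu}
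\Cov(u^{(t)},u^{(s)})=\int_0^1\sum_{p=0}^{t-1}\sum_{q=0}^{s-1}\E[D_{tp}J_p(J_q^\rho)\tran D_{sq}^\rho]\,d\rho .
\end{equation}
Expand the Jacobians into words in the variable $(g,g')$.
\begin{itemize}
\item If exactly one of $p,q$ is zero, the summand has $|\cdot|_2$ norm at most $\eps$. This is Proposition~\ref{prop:words}(b) or its transpose.
\item If $p,q\ge1$, Proposition~\ref{prop:words}(c) lets us replace $J_p(J_q^\rho)\tran$ by its mean $\dot\Xi_{pq}(\rho)$, at a cost of $\eps$ in $|\cdot|_2$.
\item If $p=q=0$, this replacement is exact.
\end{itemize}
Let $\sum'$ run over the pairs $(p,q)$ in the last two cases. Up to $\eps$ in $|\cdot|_2$, the integrand of \eqref{eq:covu} is the matrix with $(k,l)$ entry
\[
{\sum_{p,q}}'\,\dot\Xi_{pq}(\rho)_{kl}\;\E\big[\partial_p\tilde F_{t,k}(y_k;g_k)\,\partial_q\tilde F_{s,l}(y_l^\rho;g_l^\rho)\big].
\]
By \eqref{eq:pair}, replacing $(y,y^\rho)$ by $(Y,Y^\rho)$ changes each expectation by at most $\cL(\omega_k+\omega_l)$. This again costs at most $\eps$ in $|\cdot|_2$, because
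\[
\frac1N\sum_{k,l}\dot\Xi_{pq}(\rho)_{kl}^2(\omega_k+\omega_l)^2\le4\|\dot\Xi_{pq}(\rho)\|_\op^2\,\frac1N\sum_k\omega_k^2\le\eps .
\]
By Fact~\ref{fact:price}, the $(k,l)$ entry after this replacement is exactly
\[
\frac d{d\rho}\,\E\big[\tilde F_{t,k}(Y_k;g_k)\,\tilde F_{s,l}(Y_l^\rho;g_l^\rho)\big].
\]
Indeed, only the cross-covariance of the two argument vectors depends on $\rho$. Its entries are $\Xi_{pq}(\rho)_{kl}$ for the pairs in $\sum'$, and zero otherwise.

At $\rho=0$ the two argument vectors are independent. At $\rho=1$ we have $(Y^\rho,g_\rho)=(Y,g)$. Let $\tilde u$ be the array with entries $\tilde F_{t,i}(Y_i;g_i)$. Integrating in $\rho$ gives
\begin{equation}\label{eq:covclose}
\big|\Cov(u^{(t)},u^{(s)})-\Cov(\tilde u^{(t)},\tilde u^{(s)})\big|_2\le\eps .
\end{equation}

To pass from covariances to $\dist$, we use
\begin{equation}\label{eq:bures}
W_2\big(\cN(0,\Xi),\cN(0,\Xi')\big)^2\le2\|\Xi-\Xi'\|_{\mathrm{tr}} .
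\end{equation}
To prove this, split $\Xi-\Xi'=Q_+-Q_-$ into positive and negative parts. Adding independent Gaussian vectors with covariances $Q_-$ and $Q_+$ turns both laws into $\cN(0,\Xi+Q_-)$. So the distance is at most $\sqrt{\Tr Q_-}+\sqrt{\Tr Q_+}$.

The trace norm of an $NT\times NT$ matrix is at most $\sqrt{NT}$ times its Frobenius norm. Hence, for any arrays $x,\tilde x$,
\begin{equation}\label{eq:dcov}
\dist(x,\tilde x)^2\le2T^{3/2}\max_{s,t}\big|\Cov(x^{(t)},x^{(s)})-\Cov(\tilde x^{(t)},\tilde x^{(s)})\big|_2 .
\end{equation}
So \eqref{eq:covclose} gives $\dist(u,\tilde u)\le\eps$. Finally, \eqref{eq:gelbrich}, \eqref{eq:omega} and \eqref{eq:coef} give $\dist(\tilde u,\cF(Y;g))\le\eps$. This proves (b).
\end{proof}

\section{Proof of Proposition~\ref{prop:stab}}\label{sec:stab}

This is the only part of the proof of Theorem~\ref{thm:general} that uses the hypothesis on $\Psi_s\Psi_t\tran$.

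\begin{proof}
Let $\xi$ be an array with i.i.d.\ $\cN(0,\Phi)$ rows, independent of $(g,a)$. Define the Gaussian array $X$ by $X^{(t)}=\Psi_t\xi^{(t)}$. Then
\[
\Cov(X^{(p)},X^{(q)})=\Sigma_{pq}I+\Phi_{pq}(\Psi_p\Psi_q\tran-\Omega_{pq}I).
\]
The trace norm of a matrix is at most the sum of the absolute values of its entries. So \eqref{eq:bures}, \eqref{eq:apriori} and Jensen's inequality give
\begin{equation}\label{eq:XZ}
\frac1N\sum_iW_2(X_i,Z)^2\le2\sum_{p,q}|\Phi_{pq}|\,\frac1N\sum_i|(\Psi_p\Psi_q\tran)_{ii}-\Omega_{pq}|\le C^T\delta .
\end{equation}

\emph{Step 1: $X$ is an approximate fixed point.} We claim that
\begin{equation}\label{eq:fixed}
\dist(\cF(X;g),\xi)\le\eta+\eps .
\end{equation}
Fix $s,t$ and $k\ne l$. Multiply the cross-covariance of $X_k$ and $X_l$ by $r\in[0,1]$, keeping their marginal laws. Let $\chi(r)$ be the resulting value of $\E[\cF_t(X_k;g_k)\cF_s(X_l;g_l)]$.

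At $r=0$ the two factors are independent. Each has mean zero, and so do its first derivatives in the Gaussian row. Applying Fact~\ref{fact:price} twice, we get $\chi(0)=\chi'(0)=0$ and
\[
|\chi(1)|\le\sup_r|\chi''(r)|\le\Lambda^2\Big(\sum_{p,q}|\Phi_{pq}|\,|(\Psi_p\Psi_q\tran)_{kl}|\Big)^2 .
\]
Square this and sum over $k\ne l$. The off-diagonal part of each $N\times N$ covariance block of $\cF(X;g)$ then has $|\cdot|_2$ norm at most $\cL\delta^2$.

For each $i$, let $(X_i',Z_i')$ be a jointly Gaussian $W_2$-optimal coupling of the laws of $X_i$ and $Z$. Take these pairs independent of each other and of $(g,a)$. The array $\cF(X';g)$ has independent rows, with the same laws as the rows of $\cF(X;g)$. By \eqref{eq:dcov},
\[
\dist(\cF(X;g),\cF(X';g))\le\eps .
\]
The array with rows $F(Z_i';a_i)$ is centered and has the covariance of $\xi$. So \eqref{eq:gelbrich}, Lemma~\ref{lem:proj}, \eqref{eq:XZ} and $\sum_t\theta^{2t}\le1$ give $\dist(\cF(X';g),\xi)\le\eta+\eps$. This proves \eqref{eq:fixed}.

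\emph{Step 2: Contraction.} Couple $Y$ and $X$ optimally, as a jointly Gaussian pair independent of $(g,a)$. By \eqref{eq:gelbrich}, Lemma~\ref{lem:proj} and \eqref{eq:contract},
\[
\dist(\cF(Y;g),\cF(X;g))\le\frac1{2K}\,\dist(Y,X).
\]
The arrays $y$ and $X$ are the images of $u$ and $\xi$ under one linear map, whose norm for $\wn{\cdot}$ is at most $K$. Using Proposition~\ref{prop:gauss}(b) and \eqref{eq:fixed}, we obtain
\begin{align*}
\dist(Y,X)\le K\,\dist(u,\xi)
&\le K\big[\dist(u,\cF(Y;g))+\dist(\cF(Y;g),\cF(X;g))+\dist(\cF(X;g),\xi)\big]\\
&\le\tfrac12\dist(Y,X)+K\eta+\eps .
\end{align*}
Hence $\dist(Y,X)\le2K\eta+\eps$. Since $\big(\frac1N\sum_iW_2(Y_i,X_i)^2\big)^{1/2}\le\theta^{-T}\dist(Y,X)$, the proposition follows from \eqref{eq:XZ}.
\end{proof}

\section{Proofs of Theorem~\ref{thm:iff}, Theorem~\ref{thm:rate} and Corollary~\ref{cor:gfom}}\label{sec:final}

\subsection{Sufficiency}

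\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Apply Theorem~\ref{thm:general}(b) with $a_i=z_i^{(0)}$, $\Psi_t=\Psi$ and $\Omega_{st}=\sigma_\psi^2$. Take $F_1(a)=f_1(a)$, and $F_t(z;a)=f_t(z_{t-1})$ for $t\ge2$. Regressing $Z_s$ on $Z_{t-1}$ shows that $\E[Z_sf_t(Z_{t-1})]=0$ for $1\le s<t$. We may assume $h(0)=0$, and then $\beta(a)=1+2|a|$ meets the requirement on the test function. Assumptions~\ref{as:main} and~\ref{as:reg} hold after $K$ is multiplied by an absolute constant.
\end{proof}

The next lemma is the argument of \cite[Lemma~5]{DLS23}, which works in both directions.

\begin{lemma}\label{lem:equiv}
Let $M$ be a signed ensemble and let $f_1,\dots,f_T$ be Lipschitz. Define $\check z^{(0)}=z^{(0)}$ and $\check z^{(t+1)}=M\check f_{t+1}(\check z^{(t)})$. Then \eqref{eq:conv} holds for the iterates of \eqref{eq:amp} if and only if it holds for $\check z$.
\end{lemma}

\begin{proof}
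Assume \eqref{eq:conv} for one of the two sequences. It suffices to show, by induction on $t$, that $\|z^{(t)}-\check z^{(t)}\|/\sqrt N\to0$ in probability. If this holds at time $t$, then $z^{(t)}\pw Z_t$. Testing with $x^2$ and $xf_{t+1}(x)$ shows that the ratio $\hat\alpha$ in \eqref{eq:amp} converges in probability to $\alpha=\E[Z_tf_{t+1}(Z_t)]/\E Z_t^2$. The claim at time $t+1$ now follows from
\[
z^{(t+1)}-\check z^{(t+1)}=M\big[\check f_{t+1}(z^{(t)})-\check f_{t+1}(\check z^{(t)})-(\hat\alpha-\alpha)z^{(t)}\big].\qedhere
\]
\end{proof}

Theorem~\ref{thm:iff}(a) follows from Lemma~\ref{lem:equiv} and Theorem~\ref{thm:rate}, applied to the functions $\check f_t$.

\subsection{Necessity}

\begin{lemma}\label{lem:nec}
Let $S\Psi S$ be a signed ensemble, let $g\sim\cN(0,I_N)$ be independent of $S$, and let $\sigma\ge0$. Suppose that $S\Psi S\mathbf 1$ and $S\Psi S|g|$ both converge in $\mathrm{PW}_2$ to $\cN(0,\sigma^2)$. Then, with $v_i=(\Psi\Psi\tran)_{ii}$,
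\[
|\Psi|_4\to0\qquad\text{and}\qquad\frac1N\sum_i(v_i-\sigma^2)^2\to0 .
\]
\end{lemma}

\begin{proof}
Up to sign, the $i$th entry of either vector is $\sum_j\psi_{ij}\zeta_j$. The $\zeta_j$ are i.i.d.\ uniform signs in the first case and i.i.d.\ standard Gaussian in the second. These sums have uniformly bounded moments of every order. By truncation, the expected empirical second and fourth moments converge to $\sigma^2$ and $3\sigma^4$.

The Gaussian case gives $N^{-1}\sum_iv_i\to\sigma^2$ and $N^{-1}\sum_iv_i^2\to\sigma^4$, which is the second claim. The sign case gives $3N^{-1}\sum_iv_i^2-2|\Psi|_4^4\to3\sigma^4$, and the first claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}(b)]
Write $\sigma=\sigma_\psi$, $R=\Psi^2$ and $K=\sup_N\|\Psi\|_\op$. By Lemma~\ref{lem:equiv}, we may work with $\check z$. Both choices of $f_1$ are even, so $\check f_1=f_1$, and both give $Z_1\sim\cN(0,\sigma^2)$. Lemma~\ref{lem:nec} yields $|\Psi|_4\to0$. Since the $r_{kk}$ are bounded, it also yields $N^{-1}\sum_k(r_{kk}-\sigma^2)^4\to0$. It remains to treat the off-diagonal entries of $R$.

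In the second run, $\check f_2(x)=\sin x-\alpha x$ with $\alpha=e^{-\sigma^2/2}$. This function is odd, so
\[
\check z^{(2)}=S\Psi\check f_2(w),\qquad w=\Psi S|z^{(0)}|/\sigma_0\sim\cN(0,R).
\]
Put $\alpha_k=e^{-r_{kk}/2}$. We have $\E[\sin w_k\sin w_l]=\alpha_k\alpha_l\sinh r_{kl}$ and $\E[w_l\sin w_k]=\alpha_kr_{kl}$. Hence
\[
\E[\check f_2(w_k)\check f_2(w_l)]=\alpha_k\alpha_l(\sinh r_{kl}-r_{kl})+(\alpha_k-\alpha)(\alpha_l-\alpha)r_{kl}.
\]
By symmetry $\Psi\tran\Psi=R$, so $\E\|\check z^{(2)}\|^2$ is obtained by multiplying this by $r_{kl}$ and summing over $k,l$. The last term contributes a non-negative amount, because the matrix $(r_{kl}^2)$ is positive semidefinite. Using $r(\sinh r-r)\ge r^4/6$, we get
\[
\frac1N\E\|\check z^{(2)}\|^2\ge\frac1N\sum_ke^{-r_{kk}}r_{kk}(\sinh r_{kk}-r_{kk})+\frac{e^{-K^2}}{6N}\sum_{k\ne l}r_{kl}^4 .
\]
The first term on the right converges to $\sigma^2e^{-\sigma^2}(\sinh\sigma^2-\sigma^2)$, which equals $\E Z_2^2$.

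The left side also converges to $\E Z_2^2$. This follows from \eqref{eq:conv}, since $\|\check z^{(2)}\|^2/N\le4K^4\|z^{(0)}\|^2/(N\sigma_0^2)$ is uniformly integrable. Therefore $N^{-1}\sum_{k\ne l}r_{kl}^4\to0$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:gfom}}

\begin{proof}
\emph{Sufficiency.} We reduce a first-order method to \eqref{eq:vamp}, following the strategy of \cite{DSL24}; see \cite{CMW20} for the Gaussian case. Call a polynomial $\pi$ centered if $\int\pi\,d\mu=0$. Under \eqref{eq:spec}, for any finite list of centered polynomials, the matrices $\Psi_j=\pi_j(\Psi)$ satisfy $\delta\to0$ with $\Omega_{ij}=\int\pi_i\pi_j\,d\mu$.

We construct, by induction on $t$, an iteration
\[
z^{(j)}=\pi_j(M)F_j(z^{(1)},\dots,z^{(j-1)};a),\qquad j\le n,
\]
with centered $\pi_j$, which satisfies Assumption~\ref{as:main} for some $K$. We require that $x^{(1)},\dots,x^{(t)}$ are row-wise functions of $(z,a)$ with the regularity in item 2 of that assumption. The induction starts from the empty list.

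Suppose the construction is done up to time $t-1$, and regard $p_t$ as a function of $(z,a)$. Linear regression on $Z$ gives
\[
p_t=\sum_{j\le n}\alpha_jz_j+F_*(z;a),\qquad\text{where }\E[Z_jF_*(Z;A)]=0\text{ for all }j\le n .
\]
With $\kappa_j=\int\lambda\pi_j(\lambda)\,\mu(d\lambda)$, we have the identity
\[
Mp_t=(M-m_1I)F_*+m_1F_*+\sum_{j\le n}\alpha_j\big[(M\pi_j(M)-\kappa_jI)F_j+\kappa_jF_j\big].
\]
Append the $n+1$ iterates $(M-m_1I)F_*$ and $(M\pi_j(M)-\kappa_jI)F_j$ to the list. Their polynomials are centered. Each of their non-linearities is orthogonal to the Gaussian variables on which it depends. By regression, it is then orthogonal to all preceding ones. The identity expresses $x^{(t)}$ in the required form.

The construction depends on the matrix only through $\mu$. So Theorem~\ref{thm:general}(a) shows that the $\mathrm{PW}_2$ limit exists and is the same for all signed ensembles satisfying \eqref{eq:spec}.

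For the Haar model, it is standard that $\|U\Psi^kU\tran-m_kI\|_\infty\to0$ in probability for each $k$ (see the proof of \cite[Lemma~2]{DLS23}). Moreover, $U\Psi U\tran$ has the same law as $SU\Psi U\tran S$. Conditioning on $U$ and passing to almost surely convergent subsequences shows that the Haar model has the same limit.

\emph{Necessity.} Fix $k$ and let $\pi(\lambda)=\lambda^k-m_k$. With standard Gaussian side information, $\pi(M)\mathbf 1$ and $\pi(M)|a|$ are iterates of first-order methods. In the Haar model, Theorem~\ref{thm:general}(a) with $T=1$ shows that both converge to $\cN(0,\int\pi^2d\mu)$. If they have this limit under $S\Psi S$, then Lemma~\ref{lem:nec}, applied to $\pi(\Psi)$, gives $|\Psi^k-m_kI|_4\to0$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:reg}}\label{app:reg}

\begin{proof}
The construction has three stages.

\emph{Truncation.} For $R\ge1$, let $F_t^R$ be $F_t$ clipped to $[-R,R]$. By \eqref{eq:apriori},
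\[
\|F_t^R(Z;A)-F_t(Z;A)\|_{L^2}\le C^T/R .
\]

\emph{Quantization.} Take a finite Borel partition of $\R^b$, and let $E_1,\dots,E_n$ be its cells of positive probability. Divide $[0,\infty)$ into intervals $I_1,\dots,I_n$ with $\mathbb P(|G|\in I_j)=\mathbb P(A\in E_j)$. Couple $A$ and $G$ so that $A\in E_j$ exactly when $|G|\in I_j$. Define
\[
F_t^\circ(z;x)=\E[F_t^R(z;A)\mid A\in E_j]\qquad\text{for }|x|\in I_j .
\]
This function is even in $x$, bounded by $R$, and $K$-Lipschitz in $z$ for the $\ell_1$ norm.

\emph{Mollification.} For $\tau\in(0,1]$, obtain $\hat F_t$ by convolving $F_t^\circ$, in each variable, with a fixed smooth even density rescaled to have support $[-\tau,\tau]$. Evenness and the Lipschitz bound are preserved. All derivatives are bounded, and those of order at most three are bounded by $\Lambda=CR\tau^{-3}$.

If $|x|$ is farther than $\tau$ from the $n-1$ interior endpoints of the intervals, then $|\hat F_t(z;x)-F_t^\circ(z;x)|\le KT\tau$. The remaining $x$ have Gaussian measure at most $2n\tau$. Hence
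\[
\E\big(\hat F_t(Z;G)-F_t^\circ(Z;G)\big)^2\le K^2T^2\tau^2+8R^2n\tau .
\]

For the first claim, choose $R$ large. Along a refining sequence of finite partitions that generates the Borel sets, $F_t^\circ(Z;G)-F_t^R(Z;A)$ tends to zero in $L^2$, by martingale convergence. Choose a fine enough partition, and then $\tau$ small.

For the second claim, take $R=1/\lambda$. Divide $[-\lambda^{-2},\lambda^{-2}]^b$ into cells of diameter at most $\lambda^3$, and add its complement as one more cell. Then $n\le C\lambda^{-5b}$. By Assumption~\ref{as:reg}, on the bounded cells
\[
|F_t^\circ(Z;G)-F_t^R(Z;A)|\le K\big(1+\|Z\|_1+2\sqrt b\,\lambda^{-2}\big)\lambda^3 .
\]
The last cell has probability at most $K^2\lambda^4$, and there the difference is at most $2R$. So the quantization error is at most $C^T\lambda$ in $L^2$. Finally take $\tau=\lambda^4/n$. The total error is at most $C^T\lambda$, and $\Lambda\le C\lambda^{-C}$.
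\end{proof}

\end{document}
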